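\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[BBM for forms on arbitrary open sets]{The Bourgain--Brezis--Mironescu formula for differential forms on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

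\begin{abstract}
Kangasniemi characterized the $k$-forms of class $W^{d,p}$ on a bounded convex domain by a Bourgain--Brezis--Mironescu formula, in which one integrates over all $(k+1)$-simplices in the domain. We prove that, for $k \ge 1$, this formula holds on every open subset of $\R^n$ if and only if $p > 1 + 1/k$. On convex sets, bounded or not, it holds for all $p > 1$. We also answer Kangasniemi's question about the localized formula on unbounded sets, treat the endpoint $p=1$, and show that if the simplices are only required to have their vertices in the set, then convexity is necessary up to a removable null set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$ be a smooth bounded domain and let $1 < p < \infty$. Bourgain, Brezis, and Mironescu \cite{BBM} proved that every $f \in L^p(\Omega)$ satisfies
\begin{equation}\label{eq:classical}
	\lim_{\theta \to 1^-} (1-\theta) \int_{\Omega^2} \frac{\abs{f(x_1) - f(x_0)}^p}{\abs{x_1-x_0}^{n+\theta p}} \, dx_0 \, dx_1 = C(n,p) \int_\Omega \abs{\nabla f}^p,
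\end{equation}
where the right side is infinite if $f \notin W^{1,p}(\Omega)$. D\'avila \cite{Davila} proved the counterpart for $p = 1$ and functions of bounded variation. The formula extends to extension domains \cite{BMR}, but fails in a slit disk \cite{Brezis}. If one keeps only the pairs with $\abs{x_1-x_0} < c \dist(x_0,\partial\Omega)$, no regularity is needed. This is due to Drelichman and Dur\'an \cite{DD} for bounded domains, to Mohanta \cite{Mohanta} for unbounded ones, and to Li and Wang \cite{LW} for functions of bounded variation.

Kangasniemi \cite{K} found a version of \eqref{eq:classical} for the space $W^{d,p}(\wedge^k T^*\Omega)$ of $k$-forms $\omega \in L^p$ whose distributional exterior derivative is in $L^p$. Throughout this paper,
\[
	1 \le k \le n-1, \qquad m = k+1, \qquad 1 \le p < \infty,
\]
and forms on an open set $\Omega$ are extended by zero to $\R^n$. Let $\Delta(x_0,\dots,x_m)$ be the closed oriented simplex with the given vertices. Following \cite{K}, we write $dI_\omega(x_0,\dots,x_m) = \int_{\partial\Delta(x_0,\dots,x_m)} \omega$. For measurable $T \subset (\R^n)^{m+1}$ and $0<\theta<1$, put
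\[
	\cE_\theta(\omega; T) = \int_T \frac{(1-\theta)^m \abs{dI_\omega(x_0,\dots,x_m)}^p}{(\abs{x_1-x_0} \cdots \abs{x_m-x_0})^{n+\theta p}} \, dx_0 \dots dx_m .
\]
The limiting energy is defined using the norm on $m$-covectors given by $\abs{\beta}_{\Sph,p}^p = \int_{(\Sph^{n-1})^m} \abs{\beta(v_1,\dots,v_m)}^p \, dv$. For $p>1$, let
\[
	\cD(\omega;\Omega) = \frac{1}{p^m (m!)^p} \int_\Omega \abs{d\omega}_{\Sph,p}^p
\]
if $\omega \in W^{d,p}(\wedge^k T^*\Omega)$. For $p=1$ we use the same definition, read as a total variation, whenever $d\omega$ is a finite measure on $\Omega$. In all other cases $\cD(\omega;\Omega) = \infty$. The formula under study is
\begin{equation}\label{eq:formula}
	\lim_{\theta\to1^-} \cE_\theta(\omega;T) = \cD(\omega;\Omega) \quad \text{for every } \omega \in L^p(\wedge^k T^*\Omega).
\end{equation}
As an identity in $[0,\infty]$, it includes a characterization of $W^{d,p}$ when $p>1$.

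\begin{thm}[{Kangasniemi \cite[Theorems 1.2 and 1.5]{K}}]\label{thm:K}
If $p>1$ and $\Omega$ is a bounded convex domain, then \eqref{eq:formula} holds with $T = \Omega^{m+1}$.
\end{thm}

The versions of \eqref{eq:formula} for unbounded sets in \cite{K} all discard the simplices above a fixed size. Related non-local-to-local limits for cochains on Dirichlet spaces have been obtained by Hinz and Kommer \cite{HK}. Our aim is to find out how far Theorem \ref{thm:K} extends when simplices of every size are kept.

\subsection{The main result in arbitrary open sets}

Let
\[
	\cS(\Omega) = \{(x_0,\dots,x_m) : \Delta(x_0,\dots,x_m) \subset \Omega\}.
\]
For convex $\Omega$ this is $\Omega^{m+1}$. For functions, the corresponding restriction is the visibility constraint of Kassmann and Wagner \cite{KW}. Our main result gives the exact range of exponents in which all hypotheses on $\Omega$ can be dropped.

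\begin{thm}\label{thm:main}
The following hold.
\begin{enumerate}[label=(\roman*)]
	\item If $p > 1 + 1/k$, then \eqref{eq:formula} holds with $T = \cS(\Omega)$ for every open set $\Omega \subset \R^n$.
	\item If $1 \le p \le 1 + 1/k$, then there are a domain $\Omega \subset \R^n$ and a form $\omega \in W^{d,p}(\wedge^k T^*\Omega)$ such that $\cE_\theta(\omega;\cS(\Omega)) = \infty$ for all $\theta \in [1 - \frac{1}{2mp}, 1)$.
\end{enumerate}
\end{thm}

For bounded $\Omega$, part (i) can be deduced from the results of \cite{K}. The difficulty lies in the large simplices, and it has no analogue in \eqref{eq:classical}, where distant pairs contribute $O(1-\theta)\norm{f}_p^p$. A simplex with $m \ge 2$ can have long and short edges at once. Estimating $dI_\omega$ by $\abs{\omega}$ then gives a divergent integral over the short edges, and estimating it by $\abs{d\omega}$ gives a divergent integral over the long ones.

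For the remaining exponents we do not characterize the admissible sets, but a mild condition suffices. We say that $\Omega$ has a \emph{thin boundary layer} if there are $C,\sigma>0$ such that
\begin{equation}\label{eq:thin}
	\bigl\lvert\{x \in \Omega \cap B(z,L) : \dist(x,\partial\Omega) < 1\}\bigr\rvert \le C L^{n-\sigma} \quad (z \in \R^n,\ L \ge 1).
\end{equation}
Examples are sets of finite measure, sets with bounded boundary, and all convex sets, including $\R^n$. A \emph{slab} is the region between two parallel hyperplanes.

\begin{thm}\label{thm:thin}
Let $\Omega \subset \R^n$ be open. Then \eqref{eq:formula} holds with $T = \cS(\Omega)$ if $p>1$ and $\Omega$ has a thin boundary layer, and also if $p = 1$ and $\Omega$ lies in a slab.
\end{thm}

\subsection{The localized formula}

For $0 < c \le 1$, let $\cW_c(\Omega) \subset \cS(\Omega)$ consist of the tuples with $x_0 \in \Omega$ and $\max_i \abs{x_i-x_0} < c\dist(x_0,\partial\Omega)$. For $p>1$, \cite[Theorem 1.5]{K} gives \eqref{eq:formula} on any open set for the part of $\cW_c(\Omega)$ where $\max_i\abs{x_i-x_0} < R$. Whether the cutoff $R$ can be omitted is left open at the end of \cite[Section 1.3]{K}. The answer is positive. At $p=1$, however, forms behave differently from the functions in \cite{LW, Mohanta}.

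\begin{thm}\label{thm:local}
Let $\Omega \subset \R^n$ be open and $0<c\le1$. If $p>1$, then \eqref{eq:formula} holds with $T = \cW_c(\Omega)$. If $p=1$, it holds if and only if $\Omega$ does not contain arbitrarily large balls.
\end{thm}

\subsection{The role of convexity}

One may also keep $T = \Omega^{m+1}$ for a non-convex set, so that the simplices see the zero extension of $\omega$. This case is discussed after \cite[Theorem 1.4]{K}, which gives one direction of the characterization. The other direction fails in every non-convex smooth domain.

\begin{thm}\label{thm:convex}
Let $\Omega \subset \R^n$ be open, with convex hull $\conv\Omega$. Then \eqref{eq:formula} holds with $T = \Omega^{m+1}$ if and only if all of the following are true:
\begin{enumerate}[label=(\roman*)]
	\item $\conv\Omega \setminus \Omega$ has measure zero;
	\item this null set is removable, that is, $\cD(\omega;\Omega) = \cD(\omega;\conv\Omega)$ for all $\omega \in L^p(\wedge^k T^*\Omega)$;
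	\item either $p>1$, or $\Omega$ lies in a slab.
\end{enumerate}
If (i) fails, then some closed form $\omega \in L^p(\wedge^k T^*\Omega)$ has $\cE_\theta(\omega;\Omega^{m+1}) = \infty$ for all $\theta \in (1-\frac{1}{kp},1)$.
\end{thm}

In particular, if $p>1$ and $\Omega$ is the interior of its closure, then the conclusion of Theorem \ref{thm:K} holds exactly when $\Omega$ is convex.

\subsection{The method}

Averaging over large simplices suppresses the high frequencies of $1_\Omega \, d\omega$. This is a variant of the classical smoothing property of Radon transforms; see \cite{Strichartz}. The low frequencies can be significant only where $\partial\Omega$ has substantial $(n-q)$-dimensional Hausdorff content, where $q = p/(p-1)$. If $q<m$, which means $p>1+1/k$, such a set meets most large $m$-simplices that are not too thin. We prove this by an $L^2$-argument modeled on Kaufman's proof \cite{Kaufman} of Marstrand's projection theorem. If $q \ge m$, a periodic array of very small holes can absorb the flux of $\omega$ while many long simplices pass between them.

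\section{Preliminaries}\label{sect:prelim}

We write $\alpha = 1-\theta$, and $\norm{\cdot}_p$ for the norm of $L^p(\R^n)$. Implicit constants may depend on $n,k,p$ and on objects fixed in the statement at hand, but not on $\theta$ or on variable scales. We set $\dist(x,\emptyset) = \infty$. Fix a radial $\eta \in C_c^\infty(B(0,1))$ with $\eta \ge 0$, $\int\eta=1$, and $\eta>0$ on $\overline{B}(0,1/2)$, and let $\eta_L(x) = L^{-n}\eta(x/L)$.

\subsection{Simplicial averages}

We identify $(x_0,\dots,x_m)$ with $(x,y)$, where $x = x_0$ and $y_i = x_i-x_0$, and we ignore the null set where some $y_i$ vanishes. Let $\abs{y}_\infty = \max_i\abs{y_i}$ and $\bar y = (y_1/\abs{y_1},\dots,y_m/\abs{y_m})$. With
\[
	J_\omega(x,y) = \frac{dI_\omega(x,y)}{\abs{y_1}\cdots\abs{y_m}}, \qquad d\nu_\theta(y) = \prod_{i=1}^m \alpha\abs{y_i}^{p\alpha-n}\,dy_i,
\]
we have $\cE_\theta(\omega;T) = \int_T \abs{J_\omega}^p \,dx\,d\nu_\theta$. In polar coordinates, every $m$-covector $\beta$ satisfies
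\begin{equation}\label{eq:polar}
	\int_{\abs{y}_\infty<R} \abs{\beta(\bar y)}^p \, d\nu_\theta = p^{-m}R^{mp\alpha}\abs{\beta}_{\Sph,p}^p .
\end{equation}

For fixed $y$, the function $dI_\omega(\cdot,y)$ is a finite sum of convolutions of the coefficients of $\omega$ with finite measures, whose masses and supports are bounded locally uniformly in $y$. Hence $dI_\omega$ is defined almost everywhere and depends only on the equivalence class of $\omega$. Moreover, the map $\omega \mapsto dI_\omega$ commutes with mollification in $x$, and it is continuous in $L^1_{\mathrm{loc}}$, both for fixed $y$ and jointly in $(x,y)$.

Let $\Delta_m = \{s \in [0,1]^m : \sum s_i \le 1\}$ and $s \cdot y = \sum s_iy_i$, and define
\[
	A_yf(x) = \int_{\Delta_m} f(x+s\cdot y)\,ds .
\]
This is convolution with a positive measure of mass $1/m!$. It therefore acts on measures as well, and we apply it to forms coefficientwise. Finally, let $\cS_y$ be the open set $\{x : (x,y) \in \cS(\Omega)\}$.

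\begin{lemma}\label{lem:Stokes}
Let $\omega \in L^p(\wedge^kT^*\Omega)$ with $\cD(\omega;\Omega)<\infty$, and let $F$ be the zero extension of $d\omega$. Then $J_\omega(\cdot,y) = (A_yF)(\bar y)$ in $\cS_y$, and for all $R>0$,
\begin{equation}\label{eq:short}
	\cE_\theta\bigl(\omega;\cS(\Omega)\cap\{\abs{y}_\infty<R\}\bigr) \le R^{mp\alpha}\,\cD(\omega;\Omega).
\end{equation}
\end{lemma}

\begin{proof}
We have $d(\omega*\eta_\eps) = F*\eta_\eps$ at the points of $\Omega$ whose distance to $\partial\Omega$ exceeds $\eps$. By Stokes' theorem, $J_{\omega*\eta_\eps}(\cdot,y) = A_y(F*\eta_\eps)(\bar y)$ on any given compact subset of $\cS_y$ when $\eps$ is small. Letting $\eps\to0$ gives the identity in the sense of distributions. Consequently
\begin{equation}\label{eq:Young}
	\int_{\cS_y}\abs{J_\omega(x,y)}^p\,dx \le (m!)^{-p}\norm{F(\bar y)}_p^p,
\end{equation}
where for $p=1$ the norm is the total variation. Now integrate in $y$ and use \eqref{eq:polar}.
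\end{proof}

\subsection{The lower bound}

The next lemma is the standard mollification argument; compare \cite{Brezis} and \cite[Section 5]{K}.

\begin{lemma}\label{lem:lower}
If $\omega\in L^p(\wedge^kT^*\Omega)$ and $T \supset \cW_c(\Omega)$ for some $c \in (0,1]$, then $\liminf_{\theta\to1^-}\cE_\theta(\omega;T) \ge \cD(\omega;\Omega)$.
\end{lemma}

\begin{proof}
Call the lower limit $E$, and assume it is finite. Let $U \Subset \Omega$ be open. For small $\eps,\rho>0$, the set $T$ contains $(U+B(0,\eps))\times\{\abs{y}_\infty<\rho\}$. The smooth form $G = d(\omega*\eta_\eps)$ satisfies $(A_yG)(\bar y) = J_\omega(\cdot,y)*\eta_\eps$, so Jensen's inequality gives
\[
	\int_{\abs{y}_\infty<\rho}\int_U \abs{(A_yG)(\bar y)}^p\,dx\,d\nu_\theta \le \cE_\theta(\omega;T).
\]
On the domain of integration, $\abs{A_yG - G/m!} \le C_\eps\rho$. Apply Minkowski's inequality and \eqref{eq:polar}, let $\theta\to1$, and then let $\rho\to0$. This yields $\cD(\omega*\eta_\eps;U) \le E$. As $\eps\to0$, weak compactness and lower semicontinuity in $L^p$, or in the space of measures if $p=1$, give $\cD(\omega;U)\le E$. It remains to exhaust $\Omega$ by such sets $U$.
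\end{proof}

By these two lemmas, in order to prove \eqref{eq:formula} for $T=\cS(\Omega)$ or $T = \cW_c(\Omega)$, it suffices to show that
\begin{equation}\label{eq:tail}
	\lim_{\theta\to1^-}\cE_\theta\bigl(\omega;T\cap\{\abs{y}_\infty\ge1\}\bigr) = 0 \quad\text{whenever } \cD(\omega;\Omega)<\infty.
\end{equation}

\section{$L^p$-norms of averages over large simplices}\label{sect:large}

Except where $p=1$ is explicitly considered, we assume in this section that $p>1$ and $\omega\in W^{d,p}(\wedge^kT^*\Omega)$. We let $q=p/(p-1)$ and $\gamma=\min(1/p,1/q)$, and $F$ denotes the zero extension of $d\omega$.

\subsection{Dyadic decomposition}

For $r=(r_1,\dots,r_m)\in(2^\Z)^m$, write
\[
	R=\max_i r_i, \qquad V=r_1\cdots r_m .
\]
Let $\Av_r$ be the average over $y\in\prod_iB(0,r_i)$, and let $\norm{\Phi}_{(r)}^p=\Av_r\int_{\R^n}\abs{\Phi(x,y)}^p\,dx$. Given $T\subset\cS(\Omega)$, let $T_r$ be the part of $T$ where $r_i/2\le\abs{y_i}<r_i$ for all $i$, and put $a(r)=\norm{1_{T_r}A_yF}_{(r)}$. By Lemma \ref{lem:Stokes},
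\begin{equation}\label{eq:dyadic}
	\cE_\theta\bigl(\omega;T\cap\{\abs{y}_\infty\ge1\}\bigr)\lesssim\alpha^m\sum_{r\,:\,R\ge2}V^{p\alpha}a(r)^p .
\end{equation}
Summing $m-1$ geometric series shows that, for a fixed value of $R$,
\begin{equation}\label{eq:geom}
	\sum_{r\,:\,\max r_i=R}V^\tau\lesssim\tau^{1-m}R^{m\tau}\qquad(0<\tau\le p).
\end{equation}
Therefore any family of indices on which
\begin{equation}\label{eq:power}
	a(r)\lesssim R^{-\delta}\quad\text{for some fixed }\delta>0
\end{equation}
contributes at most $C\alpha\sum_{j\ge1}2^{jp(m\alpha-\delta)}$ to \eqref{eq:dyadic}, and this tends to zero as $\theta\to1$.

\subsection{High and low frequencies}

The Fourier multiplier of $A_y$ is $M_y(\xi)=\int_{\Delta_m}e^{i\xi\cdot(s\cdot y)}\,ds$.

\begin{lemma}\label{lem:Fourier}
We have
\begin{equation}\label{eq:multiplier}
	\Av_r\abs{M_y(\xi)}^2\lesssim\min\Bigl(\frac{1}{R\abs{\xi}},\frac{1}{V\abs{\xi}^m}\Bigr).
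\end{equation}
Moreover, for all $f\in L^p(\R^n)$ and $L>0$,
\begin{equation}\label{eq:high}
	\norm{A_y(f-f*\eta_L)}_{(r)}\lesssim(L/R)^\gamma\norm{f}_p .
\end{equation}
\end{lemma}

\begin{proof}
Under $\Av_r$, the variables $t_i=\xi\cdot y_i$ are independent, with densities bounded by $C/(r_i\abs{\xi})$. Let $I\subset\{1,\dots,m\}$ be nonempty, and fix $t_i$ for $i\notin I$. As a function of $(t_i)_{i\in I}$, the multiplier is the Fourier transform of a function supported in $[0,1]^I$ and bounded by $1$. By Plancherel's theorem, $\Av_r\abs{M_y(\xi)}^2\lesssim\prod_{i\in I}(r_i\abs{\xi})^{-1}$. This gives \eqref{eq:multiplier}.

Since $\abs{1-\widehat\eta(L\xi)}^2\lesssim\min(1,L\abs{\xi})^2\le L\abs{\xi}$, we obtain \eqref{eq:high} for $p=2$. For the exponents $1$ and $\infty$, the operator in \eqref{eq:high} has norm at most $2$. The Riesz--Thorin theorem gives the other cases.
\end{proof}

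Taking $L=\sqrt R$, we obtain on every open set
\begin{equation}\label{eq:qualitative}
	a(r)\lesssim b(R):=R^{-\gamma/2}\norm{F}_p+\norm{F*\eta_{\sqrt R}}_p,\qquad\lim_{R\to\infty}b(R)=0 .
\end{equation}
Indeed, as $p>1$, the limit is clear for $F\in L^1\cap L^p$, and it follows in general by density. To get a rate, we use that $F$ is an exterior derivative away from $\partial\Omega$. Put
\[
	g=\abs{\omega}+\abs{F},\qquad g_L(x)=\Bigl(L^{-n}\int_{B(x,L)}g^p\Bigr)^{1/p},
\]
so that $\norm{g_L}_p\lesssim\norm{g}_p$.

\begin{lemma}\label{lem:cutoff}
Let $\zeta\colon\R^n\to[0,1]$ be locally Lipschitz and equal to $1$ in a neighborhood of $\partial\Omega$. Then
\begin{equation}\label{eq:split}
	F=d\bigl((1-\zeta)\omega\bigr)+d\zeta\wedge\omega+\zeta F
\end{equation}
as distributions on $\R^n$, and
\[
	\abs{F*\eta_L(x)}\lesssim\Bigl[L^{-1}+\Bigl(L^{-n}\int_{\Omega\cap B(x,L)}(\zeta+\abs{\nabla\zeta})^q\Bigr)^{1/q}\Bigr]g_L(x),
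\]
with a constant independent of $\zeta$.
\end{lemma}

\begin{proof}
In $\Omega$, \eqref{eq:split} is the product rule. Near $\partial\Omega$ and outside $\overline\Omega$ it is trivial. Now convolve with $\eta_L$, move the derivative in the first term onto $\eta_L$, and apply H\"older's inequality.
\end{proof}

\subsection{Thin boundary layers and the localized formula}

We first check that a convex open set $\Omega\ne\R^n$ satisfies \eqref{eq:thin}. The function $\dist(\cdot,\R^n\setminus\Omega)$ has unit gradient a.e.\ in $\Omega$, and its superlevel sets at positive levels are convex. The perimeter of a convex set inside $B(z,L)$ is at most $\cH^{n-1}(\partial B(z,L))$. Hence the coarea formula gives \eqref{eq:thin} with $\sigma=1$.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Let $p>1$. We apply Lemma \ref{lem:cutoff} to the function $\zeta=\min(1,(2-2\dist(\cdot,\partial\Omega))_+)$. By \eqref{eq:thin}, we get $\norm{F*\eta_L}_p\lesssim L^{-1}+L^{-\sigma/q}$ for $L\ge1$. Thus \eqref{eq:qualitative} implies \eqref{eq:power} whenever $R\ge2$, and \eqref{eq:tail} follows.

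Let $p=1$, and let $\Omega$ lie in a slab. Then there is a slab $\Sigma$ that contains every $y_i$ whenever $\cS_y\ne\emptyset$. For $\alpha\le1/2$ we have
\[
	\alpha\int_{B(0,1)}\abs{v}^{\alpha-n}\,dv\lesssim1,\qquad\alpha\int_{\Sigma\setminus B(0,1)}\abs{v}^{\alpha-n}\,dv\lesssim\alpha .
\]
Hence $\nu_\theta(\Sigma^m\cap\{\abs{y}_\infty\ge1\})\lesssim\alpha$, and \eqref{eq:tail} follows from \eqref{eq:Young}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $p>1$, $T=\cW_c(\Omega)$, $R\ge2$, and $L=\sqrt R$. We use \eqref{eq:split} with $\zeta=\min(1,(2-\dist(\cdot,\partial\Omega)/L)_+)$. The first term $G=d((1-\zeta)\omega)$ satisfies $\norm{G}_p\lesssim\norm{g}_p$ and $\norm{G*\eta_L}_p\lesssim L^{-1}\norm{\omega}_p$. Hence $\norm{A_yG}_{(r)}\lesssim R^{-\gamma/2}$ by \eqref{eq:high}. The second term satisfies $\norm{d\zeta\wedge\omega}_p\lesssim L^{-1}$.

For the third term, let $(x,y)\in T_r$ and $s\in\Delta_m$. Since $\dist(x,\partial\Omega)>\abs{y}_\infty\ge R/2$, we have
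\[
	\dist(x+s\cdot y,\partial\Omega)\ge\Bigl(1-\sum\nolimits_is_i\Bigr)\frac R2 .
\]
Thus $\zeta(x+s\cdot y)=0$ unless $1-\sum s_i<4L/R$, and these $s$ form a set of measure $O(L/R)$. Minkowski's inequality gives $\norm{1_{T_r}A_y(\zeta F)}_{(r)}\lesssim L/R$. This proves \eqref{eq:power}, and hence \eqref{eq:tail}.

Now let $p=1$. If the balls in $\Omega$ have bounded radii, then $\abs{y}_\infty$ is bounded on $\cW_c(\Omega)$, so \eqref{eq:short} and Lemma \ref{lem:lower} give \eqref{eq:formula}. The converse is Proposition \ref{prop:p1} below.
\end{proof}

\section{Arbitrary open sets}

\subsection{The case $p>1+1/k$}

We keep the notation of Section \ref{sect:large}, with $\Omega$ an arbitrary open set and $T=\cS(\Omega)$. Our assumption says that $q<m\le n$. Fix
\[
	t\in(q/m,1),\qquad\eps=(1-t)/2 .
\]
We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mattila}: for $s>0$, every compact $K\subset\R^n$ carries a measure $\mu$ such that $\mu(B(x,\rho))\le\rho^s$ for all balls and $\cH^s_\infty(K)\le C(n,s)\mu(K)$. Here $\cH^s_\infty$ is the Hausdorff content. Together with the usual bound for capacity in terms of content, this controls the low frequencies of $F$ by a positive measure on the boundary.

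\begin{lemma}\label{lem:Frostman}
There is a positive measure $\mu$ on $\partial\Omega$ with $\mu(B(x,\rho))\lesssim\max(\rho^{n-q},\rho^n)$ for all balls, such that for all $L\ge1$,
\[
	\abs{F*\eta_L}\lesssim\bigl(L^{-1}+u_L^{1/q}\bigr)g_L,\qquad\text{where }u_L=\mu*\eta_{12\sqrt nL}.
\]
\end{lemma}

\begin{proof}
For each closed unit cube $Q$ of the integer grid that meets $\partial\Omega$, let $\mu_Q$ be a Frostman measure on $Q\cap\partial\Omega$ with $s=n-q$. Then $\mu=\sum_Q\mu_Q$ has the stated growth.

Given $L$, cover each $Q\cap\partial\Omega$ by finitely many open balls $B(z_j,\rho_j)$ centered on it, with $\rho_j\le2\sqrt n$ and $\sum_j\rho_j^{n-q}\lesssim\mu_Q(Q)+L^{-q}$. The functions $\zeta_j(x)=\min(1,(2-\abs{x-z_j}/\rho_j)_+)$ satisfy $\int(\zeta_j+\abs{\nabla\zeta_j})^q\lesssim\rho_j^{n-q}$. Let $\zeta$ be the maximum of these functions over all $j$ and all $Q$, with $\zeta=0$ if $\partial\Omega=\emptyset$. The family is locally finite, so Lemma \ref{lem:cutoff} applies to $\zeta$. Only cubes contained in $B(x,6\sqrt nL)$ affect $\zeta$ on $B(x,L)$. Therefore
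\[
	L^{-n}\int_{B(x,L)}(\zeta+\abs{\nabla\zeta})^q\lesssim L^{-n}\mu\bigl(B(x,6\sqrt nL)\bigr)+L^{-q}\lesssim u_L(x)+L^{-q},
\]
and the claim follows.
\end{proof}

The next lemma shows that simplices which avoid $\partial\Omega$ rarely spend much time where $u_L$ is large.

\begin{lemma}\label{lem:avoid}
Suppose that $R\ge2$ and $V\ge R^{-\eps}$, and let $L=\sqrt R$. Then every cube $P$ of side $R$ satisfies
\[
	\Av_r\int_{P\cap\cS_y}(A_yu_L)^2\,dx\lesssim R^{n-\eps}.
\]
\end{lemma}

\begin{proof}
The left side does not change if we restrict $\mu$ to a ball of radius $CR$ concentric with $P$. We may thus assume that $\mu(\R^n)\lesssim R^n$. Since $\widehat\eta\ge\cos1$ on the unit ball, we have for $\lambda\ge1$
\[
	\int_{\abs{\xi}\le\lambda}\abs{\widehat\mu}^2\lesssim\norm{\mu*\eta_{1/\lambda}}_2^2\le\norm{\mu*\eta_{1/\lambda}}_1\norm{\mu*\eta_{1/\lambda}}_\infty\lesssim R^n\lambda^q .
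\]
We estimate the Fourier transform of $A_y(\mu-u_L)$. For $\abs{\xi}\le1$, use $\abs{\widehat\mu-\widehat{u_L}}^2\lesssim L\abs{\xi}\abs{\widehat\mu}^2$ and the first bound in \eqref{eq:multiplier}. For $\abs{\xi}>1$, use $\abs{\widehat\mu-\widehat{u_L}}\le2\abs{\widehat\mu}$ and a geometric mean of the two bounds:
\[
	\Av_r\abs{M_y(\xi)}^2\lesssim R^{t-1}V^{-t}\abs{\xi}^{-mt}\le R^{-\eps}\abs{\xi}^{-mt}.
\]
Since $mt>q$ and $\eps<1/2$, it follows that
\[
	\Av_r\int\abs{M_y}^2\abs{\widehat\mu-\widehat{u_L}}^2\,d\xi\lesssim R^n\frac LR+R^{n-\eps}\sum_{j\ge0}2^{j(q-mt)}\lesssim R^{n-\eps}.
\]
Hence the measure $A_y(\mu-u_L)$ has an $L^2$-density for a.e.\ $y$, and $\Av_r\norm{A_y(\mu-u_L)}_2^2\lesssim R^{n-\eps}$. Because $\mu$ is supported on $\partial\Omega$, the measure $A_y\mu$ vanishes on the open set $\cS_y$. The density therefore equals $-A_yu_L$ on $\cS_y$, which proves the claim.
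\end{proof}

\begin{prop}\label{prop:power}
The estimate \eqref{eq:power} holds for all $r$ with $R\ge2$ and $V\ge R^{-\eps}$.
\end{prop}

\begin{proof}
Let $L=\sqrt R$ and $Z=\{(x,y)\in T_r:A_yu_L(x)>R^{-\eps/4}\}$. By Lemma \ref{lem:Frostman} and H\"older's inequality,
\[
	\abs{A_y(F*\eta_L)}\lesssim L^{-1}A_yg_L+(A_yu_L)^{1/q}\bigl(A_y(g_L^p)\bigr)^{1/p}.
\]
Together with \eqref{eq:high}, this gives
\[
	\norm{1_{T_r\setminus Z}A_yF}_{(r)}\lesssim\bigl(R^{-\gamma/2}+R^{-1/2}+R^{-\eps/(4q)}\bigr)\norm{g}_p .
\]

On $Z$ we mollify at the larger scale $\ell=R^{1-\eps/(4n)}$. Tile $\R^n$ by cubes $P$ of side $R$. Lemma \ref{lem:avoid} and Chebyshev's inequality yield
\[
	\Av_r\bigl\lvert\{x\in P:(x,y)\in Z\}\bigr\rvert\lesssim R^{n-\eps/2}.
\]
If $x\in P$ and $\abs{y}_\infty<R$, then $\abs{A_y(F*\eta_\ell)(x)}^p\lesssim\ell^{-n}\int_{5P}\abs{F}^p$. Summing over $P$, we get
\[
	\norm{1_ZA_y(F*\eta_\ell)}_{(r)}^p\lesssim\ell^{-n}R^{n-\eps/2}\norm{F}_p^p=R^{-\eps/4}\norm{F}_p^p .
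\]
Finally, $\norm{A_y(F-F*\eta_\ell)}_{(r)}\lesssim R^{-\gamma\eps/(4n)}\norm{F}_p$ by \eqref{eq:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Proposition \ref{prop:power}, it remains to consider the terms of \eqref{eq:dyadic} with $V<R^{-\eps}$. For these, $V\le R^{-\eps/2}V^{\eps/(4m)}$. We apply \eqref{eq:qualitative}, and \eqref{eq:geom} with $\tau=p\alpha\eps/(4m)$, to obtain
\[
	\alpha^m\sum_{r\,:\,R\ge2,\ V<R^{-\eps}}V^{p\alpha}a(r)^p\lesssim\sum_{j\ge1}\alpha\,2^{-jp\alpha\eps/4}\,b(2^j)^p .
\]
The weights $\alpha2^{-jp\alpha\eps/4}$ have uniformly bounded sum, and each of them tends to zero with $\alpha$. Since $b(2^j)\to0$, the right side tends to zero. This proves \eqref{eq:tail}.
\end{proof}

\subsection{The case $p\le1+1/k$}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Write $x=(x',x'')\in\R^m\times\R^{n-m}$, with coordinates $x^1,\dots,x^n$, and let $e=dx^1\wedge\dots\wedge dx^m$. On $[-\frac12,\frac12]^m\setminus\{0\}$, define
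\[
	X(x')=\frac1m\Bigl(1-\bigl(2\max_{i\le m}\abs{x^i}\bigr)^{-m}\Bigr)x'.
\]
This field vanishes on the boundary of the cube and satisfies $\abs{X(x')}\lesssim\abs{x'}^{-k}$. By Euler's identity for homogeneous functions, $\operatorname{div}X=1$. Its periodic extension is locally Lipschitz on $\R^m\setminus\Z^m$. For $h>0$, let $\beta_h$ be the $k$-form obtained by contracting $e$ with the field $(hX(x'/h),0)$. Then $d\beta_h=e$ on $\{x'\notin h\Z^m\}$.

We first construct one block. Let $c_0\in(0,1)$ be a small constant, fixed below. For large $\Lambda$, put
\[
	h=1/\log\Lambda,\qquad\rho=c_0h^2/\Lambda .
\]
Let $N_\Lambda$ be the union of the pairwise disjoint compact convex sets
\[
	\{x':\abs{x'-\lambda}\le\rho\}\times[-3\Lambda,3\Lambda]^{n-m},\qquad\lambda\in h\Z^m\cap[-3\Lambda,3\Lambda]^m .
\]
Choose $\chi\in C_c^\infty((-2\Lambda,2\Lambda)^n)$ with $\chi=1$ on $[-\Lambda,\Lambda]^n$ and $\abs{\chi}+\abs{\nabla\chi}\lesssim1$. Let $\omega_\Lambda=\chi\beta_h$ on $\R^n\setminus N_\Lambda$. Since $kp\le m$, integration over the period cells gives
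\begin{equation}\label{eq:blocknorm}
	\int_{\R^n\setminus N_\Lambda}\bigl(\abs{\omega_\Lambda}^p+\abs{d\omega_\Lambda}^p\bigr)\lesssim\Lambda^n\bigl(1+h^p\log(h/\rho)\bigr)\lesssim\Lambda^n .
\end{equation}

For each $R\in2^\Z\cap[1,\Lambda/2]$, consider the sizes
\[
	r_1=R,\qquad r_i=h\quad(1<i<m),\qquad r_m=c_0h^2/R .
\]
They are nonincreasing, they are all at least $\rho$, and their product is $c_0h^m$. Let $r_i/2\le\abs{y_i}<r_i$ for all $i$. Choose an orthonormal basis of $\R^m$ such that each $y_i'$ lies in the span of the first $i$ basis vectors. In this basis, the closed $\rho$-neighborhood of $\Delta(0,y_1',\dots,y_m')$ lies in a box with sides $4r_i$. Hence the simplex $(x,y)$ can meet $N_\Lambda$ only if $x'$ lies in a set of measure at most $C(\Lambda/h)^mc_0h^m=Cc_0\Lambda^m$, where $C=C(m)$.

Fix $c_0$ with $Cc_0\le1/2$. Then, for $x$ in at least half of the cube $[-\Lambda/2,\Lambda/2]^n$, the simplex lies in $[-\Lambda,\Lambda]^n\setminus N_\Lambda$, and so $J_{\omega_\Lambda}(x,y)=e(\bar y)/m!$. Integrating in $x$ and $y$, we see that each $R$ contributes at least a constant times $\alpha^m\Lambda^nh^{mp\alpha}$ to the energy. Different values of $R$ give disjoint sets of $y$. Thus, if $mp\alpha\le1/2$,
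\begin{equation}\label{eq:blockenergy}
	\cE_\theta\bigl(\omega_\Lambda;\cS((-4\Lambda,4\Lambda)^n\setminus N_\Lambda)\bigr)\gtrsim\alpha^m\Lambda^n(\log\Lambda)^{1/2}.
\end{equation}

Now let $\Lambda_j=\exp(j^6)$ for all large $j$, and choose points $z_j$ so that the cubes $z_j+[-4\Lambda_j,4\Lambda_j]^n$ are disjoint. Set
\[
	\Omega=\R^n\setminus\bigcup_j(z_j+N_{\Lambda_j}),\qquad\omega=\sum_j(j^2\Lambda_j^n)^{-1/p}\,\omega_{\Lambda_j}(\cdot-z_j).
\]
We have removed a locally finite family of disjoint compact convex sets and $n\ge2$, so $\Omega$ is a domain. By \eqref{eq:blocknorm}, $\omega\in W^{d,p}(\wedge^kT^*\Omega)$. By \eqref{eq:blockenergy}, $\cE_\theta(\omega;\cS(\Omega))\gtrsim\alpha^mj$ for every large $j$, so this energy is infinite.
\end{proof}

\section{Non-convex sets and the endpoint $p=1$}

Both remaining counterexamples use simplices with one long edge, placed so that only one face meets the support of the form. Below, $\int\omega\,dx$ denotes the $k$-covector obtained by integrating the coefficients of $\omega$.

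\begin{lemma}\label{lem:needle}
Let $U_-,U_+$ be bounded open neighborhoods of distinct points $z_-,z_+$, and let $z_0$ lie on the open segment between these points. There is $\rho_0>0$ such that, if $\abs{z-z_0}<\rho_0$, $0<\rho<\rho_0$, and $\omega\in L^p(\wedge^kT^*\R^n)$ vanishes outside $B(z,\rho)$, then
\[
	\cE_\theta(\omega;U_-^m\times U_+)\gtrsim\alpha^m\rho^{n-1+kp\alpha}\Bigl\lvert\rho^{-n}\int\omega\,dx\Bigr\rvert^p .
\]
The constant is independent of $z$, $\rho$, $\theta$, and $\omega$.
\end{lemma}

\begin{proof}
Write $z_0=z_-+t(z_+-z_-)$, and let $I=\{1,\dots,m\}\setminus\{k\}$. Let $Y\subset(\R^n)^m$ be a small closed ball of linearly independent tuples, whose center has last entry $z_+-z_-$. Let $\Theta\subset\R^I$ be a small nondegenerate closed box on which all $s_i>0$, $\sum_{i\in I}s_i<1$, and $s_m$ is close to $t$. For $v\in Y$, let $P$ be the $k$-plane spanned by $(v_i)_{i\in I}$, and let $\xi_v$ be its unit $k$-vector. With a large constant $N$, we consider the simplices given by
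\begin{gather*}
	y_i=N\rho v_i\quad(i\le k),\qquad y_m=v_m,\\
	x=z+w-\sum_{i\in I}s_iy_i,\qquad s\in\Theta,\quad w\in P^\perp,\quad\abs{w}<\rho .
\end{gather*}
Once $Y$ and $\Theta$ are chosen small enough, for every $N$ there is $\rho_0\le1/N$ such that all these simplices belong to $U_-^m\times U_+$.

Let $\Sigma$ be the face opposite to $x_k$. It contains $z+w$, and at this point the barycentric coordinates belonging to the vertices of $\Sigma$ are bounded below by a positive constant depending only on $\Theta$. On the affine hull of the simplex, the barycentric coordinates are $C/(N\rho)$-Lipschitz, with $C$ depending only on $Y$. Fix $N$ so large that those belonging to $\Sigma$ remain positive within distance $2\rho$ of $z+w$. Then the other faces miss $B(z,\rho)$, and $\Sigma$ contains $(z+w+P)\cap B(z,\rho)$. Consequently
\[
	\abs{dI_\omega(x,y)}=\Bigl\lvert\int_{z+w+P}\omega(\xi_v)\,d\cH^k\Bigr\rvert .
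\]
The map $(s,w)\mapsto x$ is injective, with Jacobian comparable to $\rho^{k-1}$. By H\"older's inequality in $w$ and Fubini's theorem, the integral of $\abs{dI_\omega}^p$ over these $x$ is at least a constant times
\[
	\rho^{k-1}\rho^{(n-k)(1-p)}\Bigl\lvert\int\omega(\xi_v)\,dx\Bigr\rvert^p=\rho^{n-1+kp}\Bigl\lvert\rho^{-n}\int\omega(\xi_v)\,dx\Bigr\rvert^p .
\]
It remains to integrate in $v$. The measure $\prod_i\abs{y_i}^{-n-\theta p}\,dy_i$ is comparable to $\rho^{-k\theta p}\,dv$. Moreover, $\int_Y\abs{\beta(\xi_v)}^p\,dv\gtrsim\abs{\beta}^p$ for all $k$-covectors $\beta$, because a multilinear form that vanishes on an open set is zero.
\end{proof}

\begin{prop}\label{prop:p1}
Let $p=1$, and let the open set $\Omega$ contain arbitrarily large balls. Then there is a smooth $\omega\in W^{d,1}(\wedge^kT^*\Omega)$ with $\cE_\theta(\omega;\cW_c(\Omega))=\infty$ for all $\theta\in(0,1)$ and $c\in(0,1]$.
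\end{prop}

\begin{proof}
Fix a smooth $k$-form $\omega_0$ supported in $B(0,1)$ with $\int\omega_0\,dx\ne0$. Apply Lemma \ref{lem:needle} to $\omega_0(\cdot/\rho)$, with $z=z_0=0$ and $U_\pm\subset B(0,1)$. After rescaling, we find for large $\Lambda=1/\rho$ that
\[
	\cE_\theta\bigl(\omega_0;B(0,\Lambda)^{m+1}\bigr)\gtrsim\rho^{m\theta-n-k}\alpha^m\rho^{n-1+k\alpha}=\alpha^m\Lambda^\alpha .
\]
Choose disjoint balls $B(z_j,4^j)\subset\Omega$, and let $\omega=\sum_{j\ge1}j^{-2}\omega_0(\cdot-z_j)$. For large $j$ we have $B(z_j,2^j)^{m+1}\subset\cW_c(\Omega)$. Hence the energy is at least a constant times $\alpha^mj^{-2}2^{j\alpha}$, which is unbounded in $j$.
\end{proof}

\begin{prop}\label{prop:nonconvex}
Let $\Omega$ be open with $\abs{\conv\Omega\setminus\Omega}>0$. Then there is a closed form $\omega\in L^p(\wedge^kT^*\R^n)$ such that $\cE_\theta(1_\Omega\omega;\Omega^{m+1})=\infty$ for all $\theta\in(1-\frac1{kp},1)$.
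\end{prop}

\begin{proof}
Let $\Omega^*$ be the union of all open balls $B$ with $\abs{B\setminus\Omega}=0$. Then $\Omega\subset\Omega^*$ and $\abs{\Omega^*\setminus\Omega}=0$, so $\Omega^*$ is not convex. Choose $z_\pm\in\Omega^*$ and a point $z_0\in\partial\Omega^*$ on the segment between them. Every neighborhood of $z_0$ meets both $\Omega$ and its complement in positive measure. Let $U_\pm\subset\Omega^*$ be balls around $z_\pm$. Up to a null set, $T=U_-^m\times U_+$ is contained in $\Omega^{m+1}$.

Let $\mathcal Z$ be the Banach space of closed forms in $L^p(\wedge^kT^*\R^n)$, and fix $\theta$ with $kp\alpha<1$. We claim that $\omega\mapsto\cE_\theta(1_\Omega\omega;T)$ is unbounded on the unit ball of $\mathcal Z$. Suppose that it is bounded. Given $j\in\{1,\dots,n\}$, let $\varphi_j(x)=x^j\eta(x)$, choose distinct indices $i_1,\dots,i_{k-1}$ different from $j$, and consider
\[
	\omega=d\Bigl(\rho\,\varphi_j\Bigl(\frac{\cdot-z}{\rho}\Bigr)\Bigr)\wedge dx^{i_1}\wedge\dots\wedge dx^{i_{k-1}}\in\mathcal Z .
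\]
This form is supported in $B(z,\rho)$, it satisfies $\norm{\omega}_p^p\lesssim\rho^n$, and one of its coefficients is $\pm(\partial_j\varphi_j)((\cdot-z)/\rho)$. Lemma \ref{lem:needle}, applied to $1_\Omega\omega$, gives
\[
	\Bigl\lvert\rho^{-n}\int_\Omega(\partial_j\varphi_j)\Bigl(\frac{x-z}\rho\Bigr)\,dx\Bigr\rvert\le C_\theta\,\rho^{1/p-k\alpha}
\]
for $\abs{z-z_0}<\rho_0$ and $\rho<\rho_0$. Since $\sum_j\partial_j\varphi_j=n\eta+x\cdot\nabla\eta$, summing over $j$ yields
\[
	\abs{\rho\,\partial_\rho(1_\Omega*\eta_\rho)(z)}\le nC_\theta\,\rho^{1/p-k\alpha}.
\]
The exponent is positive, so $1_\Omega*\eta_\rho$ converges uniformly on $B(z_0,\rho_0)$ as $\rho\to0$. The limit is continuous and equals $1_\Omega$ almost everywhere, so it is constant. This contradicts the choice of $z_0$ and proves the claim.

The sets $\{\omega\in\mathcal Z:\cE_\theta(1_\Omega\omega;T)\le l\}$, $l=1,2,\dots$, are convex and symmetric. They are closed by Fatou's lemma and the continuity of $\omega\mapsto dI_\omega$ in $L^1_{\mathrm{loc}}$. By the claim, they have empty interior. Baire's theorem now provides one $\omega\in\mathcal Z$ with $\cE_\theta(1_\Omega\omega;T)=\infty$ for all rational $\theta\in(1-\frac1{kp},1)$. Since $T$ is bounded, divergence for one $\theta$ implies divergence for all larger $\theta<1$.
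\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Proposition \ref{prop:nonconvex} proves the last assertion, and hence the necessity of (i). Assume (i) from now on, and write $\Omega'=\conv\Omega$. Then
\begin{equation}\label{eq:hull}
	\cE_\theta(\omega;\Omega^{m+1})=\cE_\theta(\omega;\cS(\Omega'))\quad\text{for all }\omega\in L^p(\wedge^kT^*\Omega).
\end{equation}

Suppose that (iii) fails. Then $p=1$, and $\Omega'$ contains arbitrarily large balls. Indeed, if their radii were bounded by $w$, then by John's ellipsoid theorem each set $\Omega'\cap B(0,j)$ would lie in a slab of width $2nw$, and a subsequence of these slabs would converge to a closed slab containing $\Omega'$. By Proposition \ref{prop:p1} for $\Omega'$, there is a form with $\cD(\omega;\Omega)<\infty$ for which \eqref{eq:hull} is infinite for every $\theta$. Thus \eqref{eq:formula} fails.

If (iii) holds, then Theorem \ref{thm:thin} applies to $\Omega'$, and \eqref{eq:hull} converges to $\cD(\omega;\Omega')$ for every $\omega$. In this case \eqref{eq:formula} is equivalent to (ii).
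\end{proof}

\end{document}
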